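\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nrem}[thm]{Remark}

\begin{document}
\title[Flipped $\alpha$-continued fractions for all parameters]{Natural extensions, entropy and isomorphisms of flipped $\alpha$-continued fraction transformations for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalle, Langeveld, Maggioni and Munday found the natural extension and the infinite invariant measure of the flipped $\alpha$-continued fraction map for $\alpha<\frac12\sqrt2$, and its Krengel entropy for $\alpha\le\frac{\sqrt5-1}{2}$. We give the natural extension and the invariant density explicitly for every $\alpha\in(0,1)$, with or without matching. We deduce that the Krengel entropy is always $\frac{\pi^2}{6}$, that the wandering rate is always $\log n$, and that no two maps of the family are isomorphic. This proves their three conjectures, the last one in a stronger form. We also show that the density is piecewise rational precisely when $\alpha\le\frac12\sqrt2$, and we express the Hausdorff dimension of the boundary of the natural extension domain in terms of the non-matching parameters.
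\end{abstract}
\maketitle

\section{Introduction}
Much of what is known about the invariant measures of continued fraction maps comes from planar natural extensions, on which the invariant measure takes the universal form
\[ d\nu=\frac{dx\,dy}{(1+xy)^2}. \]
The difficulty lies in finding the domain. For the $\alpha$-continued fraction maps, Nakada \cite{Nak81} showed that it is a finite union of rectangles if $\alpha\ge\frac12$. For small parameters it is much less regular. Luzzi and Marmi \cite{LM08} treated the parameters $\frac1n$, and Kraaikamp, Schmidt and Steiner \cite{KSS12} treated all positive parameters and proved that the product of the entropy and the $\nu$-measure of the domain equals $\frac{\pi^2}{6}$. Arnoux and Schmidt \cite{AS13} related these domains to the geodesic flow on the modular surface.

\vskip .2cm
An infinite measure counterpart of Nakada's family was introduced by Kalle, Langeveld, Maggioni and Munday in \cite{KLMM}. Let $G(x)=\frac1x-\lfloor\frac1x\rfloor$ be the Gauss map. For $\alpha\in(0,1)$ the {\em flipped $\alpha$-continued fraction map} $T_\alpha$ acts on $I_\alpha=[\min\{\alpha,1-\alpha\},1]$ and is the first coordinate of
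\begin{equation}\label{q:T}
\mathcal T_\alpha(x,y)=\begin{cases}
\Big(G(x),\ \dfrac{1}{\lfloor 1/x\rfloor+y}\Big), & \text{if } G(x)>\alpha,\\[.4cm]
\Big(1-G(x),\ \dfrac{-1}{\lfloor 1/x\rfloor+1+y}\Big), & \text{if } G(x)\le\alpha.
\end{cases}
\end{equation}
The point $1$ is an indifferent fixed point of $T_\alpha$. Up to a constant factor there is exactly one $\sigma$-finite absolutely continuous invariant measure, and it is infinite, conservative and ergodic \cite[Proposition 2.3]{KLMM}. The map has {\em matching} if the orbits of $\alpha$ and $1-\alpha$ meet, and the set $\mathcal E$ of parameters without matching has Lebesgue measure zero and Hausdorff dimension one \cite[Theorem 1.1]{KLMM}.

\vskip .2cm
For $\alpha<\frac12\sqrt2$ matching was used in \cite{KLMM} to find a natural extension domain for $\mathcal T_\alpha$. Projecting $\nu$ gave a piecewise rational density, with wandering rate $\log n$ and return sequence $n/\log n$. The Krengel entropy was shown to be $\frac{\pi^2}{6}$ for $\alpha\le g:=\frac{\sqrt5-1}{2}$. These results form \cite[Theorem 1.2]{KLMM}. For larger parameters simulations indicated a fractal domain, and three conjectures were made in \cite[Section 5]{KLMM}: the Krengel entropy is $\frac{\pi^2}{6}$ for all $\alpha$, the constant in the wandering rate and return sequence is $1$ for all $\alpha$, and $T_\alpha$ and $T_{\alpha'}$ are non-isomorphic for almost all pairs $(\alpha,\alpha')$.

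\vskip .2cm
In this article we describe the domain for the whole parameter space and prove the three conjectures. Throughout, we write
\[ a=\frac1\alpha-1 \quad\text{and}\quad X=(0,\infty)\times(0,1). \]
For $(r,z)\in X$, where $z=[b_1,b_2,\ldots]$ is irrational with regular continued fraction digits $b_j$, set
\begin{equation}\label{q:kappa}
t_0=r,\qquad t_j=\frac{1}{b_j+t_{j-1}},\qquad \kappa_a(r,z)=\inf\{j\ge1 \,:\, t_j<a\}.
\end{equation}
Let $W_n(r)$ be the finite set of words $(b_1,\ldots,b_n)$ for which $t_1,\ldots,t_n\ge a$, so that $W_0(r)$ consists of the empty word. We remove from $X$ the set
\[ H_\alpha=\begin{cases}
(0,a-1)\times\big(0,\frac12\big), & \text{if }\alpha\le\frac12,\\[.1cm]
\{(r,z)\in X\,:\,\kappa_a(r,z)\text{ is even}\}, & \text{if }\alpha>\frac12,
\end{cases} \]
and put $K_\alpha=X\setminus H_\alpha$ and $\mathcal D_\alpha=\Psi_\alpha(K_\alpha)$, where
\[ \Psi_\alpha(r,z)=\begin{cases}
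\big(\frac1{1+r},\,\frac1z-1\big), & \text{if } r<a,\\[.15cm]
\big(\frac r{1+r},\,z-1\big), & \text{if } r\ge a.
\end{cases} \]
Our main result extends \cite[Theorem 1.2]{KLMM} to all parameters.

\begin{thm}\label{t:main}
For every $\alpha\in(0,1)$ the system $(\mathcal D_\alpha,\nu,\mathcal T_\alpha)$ is a version of the natural extension of $T_\alpha$. The projection $\mu_\alpha$ of $\nu|_{\mathcal D_\alpha}$ onto $I_\alpha$ has density
\begin{equation}\label{q:density}
f_\alpha(x)=\frac{1}{(1-x)^2}\,F_\alpha\Big(\frac{x}{1-x}\Big)\mathbf 1_{(1-\alpha,1)}(x)+\frac1{x^2}\,F_\alpha\Big(\frac{1-x}{x}\Big)\mathbf 1_{(\alpha,1)}(x),
\end{equation}
where
\begin{equation}\label{q:F}
F_\alpha(r)=\begin{cases}
\dfrac1{1+r}-\dfrac{1}{2+r}\,\mathbf 1_{(0,a-1)}(r), & \text{if }\alpha\le\frac12,\\[.4cm]
\displaystyle\sum_{n=0}^\infty(-1)^n\sum_{(b_1,\ldots,b_n)\in W_n(r)}\frac{(t_1\cdots t_n)^2}{1+t_n}, & \text{if }\alpha>\frac12.
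\end{cases}
\end{equation}
The $n$-th term of the series is at most $\alpha^n$ in absolute value. For every $\alpha\in(0,1)$ the Krengel entropy, wandering rate and return sequence with respect to $\mu_\alpha$ satisfy
\[ h_{\mathrm{Kr},\mu_\alpha}(T_\alpha)=\frac{\pi^2}{6},\qquad w_n(T_\alpha)\sim\log n,\qquad a_n(T_\alpha)\sim\frac{n}{\log n}. \]
\end{thm}

The second result shows that formulas of the kind found in \cite{KLMM} do not exist beyond $\frac12\sqrt2$, and it measures the fractal structure seen in the simulations. We call an analytic function {\em holonomic} if it solves a non-zero homogeneous linear differential equation with polynomial coefficients. Rational and algebraic functions are holonomic. By $\partial A$ we mean the essential boundary of a planar set $A$, which consists of the points all of whose neighbourhoods meet both $A$ and its complement in positive area. We use the convention $\dim_H\emptyset=0$.

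\begin{thm}\label{t:structure}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] If $\alpha\le\frac12\sqrt2$, then $f_\alpha$ agrees almost everywhere with a piecewise rational function with finitely many pieces. If $\alpha>\frac12\sqrt2$, then $I_\alpha$ contains an open interval on no subinterval of which $f_\alpha$ agrees almost everywhere with a holonomic function.
\item[(ii)] $\dim_H\partial\mathcal D_\alpha=1+\dim_H\big(\mathcal E\cap(0,\alpha]\big)$.
\end{itemize}
\end{thm}

A {\em non-singular isomorphism} from $T_\alpha$ to $T_{\alpha'}$ is a bi-measurable bijection $\phi$ between full measure subsets of $I_\alpha$ and $I_{\alpha'}$ that preserves Lebesgue null sets in both directions and satisfies $\phi\circ T_\alpha=T_{\alpha'}\circ\phi$ almost everywhere. The $c$-isomorphisms considered in \cite{KLMM}, for which $\mu_\alpha\circ\phi^{-1}=c\,\mu_{\alpha'}$ with $c\in(0,\infty]$, are of this type. The third conjecture holds with no exceptional pairs.

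\begin{thm}\label{t:rigid}
Let $\alpha,\alpha'\in(0,1)$. If $\phi$ is a non-singular isomorphism from $T_\alpha$ to $T_{\alpha'}$, then $\alpha=\alpha'$ and $\phi$ is the identity almost everywhere.
\end{thm}

The proof of Theorem~\ref{t:main} makes no use of matching. We show that $\Psi_\alpha$ identifies $\mathcal T_\alpha$ with the first return map to $K_\alpha$ of Ito's natural extension of the Farey map \cite{Ito89}. Obtaining continued fraction algorithms by inducing goes back to Kraaikamp \cite{Kra91}. The closest precedent is the work of Dajani, Kraaikamp and Sanderson \cite{DKS25}, who realise the natural extensions of Nakada's maps as induced transformations of Ito's map. The idea of selecting the region by the parity of a backward hitting time appears there. For Theorem~\ref{t:rigid} we use the Jacobian as an isomorphism invariant, following Parry and Walters \cite{PW72} and Shub and Sullivan \cite{SS85}. The isomorphism problem for a different infinite measure family, the $\alpha$-Farey maps, was studied by Natsui \cite{Nat04}.

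\vskip .2cm
Section~\ref{s:prelim} recalls the natural extensions of the Gauss and Farey maps and describes the vertical sections of $K_\alpha$. In Section~\ref{s:ne} we obtain the natural extension and the density, and in Section~\ref{s:beyond} we prove Theorem~\ref{t:structure}. Section~\ref{s:entropy} completes the proof of Theorem~\ref{t:main} and determines the second order term of the wandering rate, which does depend on $\alpha$. Theorem~\ref{t:rigid} is proved in Section~\ref{s:iso}.

\section{Preliminaries}\label{s:prelim}

\subsection{The Gauss map and the Farey map}
Let $\lambda$ be one-dimensional Lebesgue measure. For a word $\mathbf b=(b_1,\ldots,b_n)$ let $p_j/q_j$ be its convergents, starting from $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$, and write $q(\mathbf b)=q_n$. The {\em cylinder} $C(\mathbf b)$ is the open interval with endpoints $\frac{p_n}{q_n}$ and $\frac{p_n+p_{n-1}}{q_n+q_{n-1}}$. Its length lies between $\frac12q_n^{-2}$ and $q_n^{-2}$. The number $q(\mathbf b)$ is unchanged when $\mathbf b$ is reversed, and $q(\mathbf b\mathbf c)\ge q(\mathbf b)q(\mathbf c)$.

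\vskip .2cm
In the coordinates $(x,w)=(x,-1/y)$ we have $d\nu=(x-w)^{-2}dx\,dw$. Hence $\nu$ is preserved by any map that applies the same M\"obius transformation to $x$ and to $-1/y$. Both branches of $\Psi_\alpha$ have this form, and so do the branches of the maps $\mathcal G$ and $\mathcal F$ below. When we discuss planar dynamics we discard the null set of orbits that contain a point with a rational coordinate or with $r=a$.

\vskip .2cm
The natural extension of the Gauss map is
\begin{equation}\label{q:gauss}
\mathcal G(t,v)=\Big(G(t),\frac1{\lfloor1/t\rfloor+v}\Big)
\end{equation}
on $\Omega=(0,1)^2$. It is invertible and ergodic, $\nu(\Omega)=\log2$, and its entropy for the normalised measure is $\frac{\pi^2}{6\log2}$; see \cite{Nak81}. Define $\mathcal F:X\to X$ by
\[ \mathcal F(r,z)=\begin{cases}
\big(\frac1r-1,\,\frac1{1+z}\big), & \text{if } r<1,\\[.15cm]
\big(r-1,\,\frac z{1+z}\big), & \text{if } r>1.
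\end{cases} \]
The two branches map onto the upper and lower halves of $X$, so $\mathcal F$ is invertible and preserves $\nu$. In the variable $\frac1{1+r}$ its first coordinate is the Farey map, and $\mathcal F$ is the map of \cite{Ito89} in other coordinates. For $\omega=(t,v)\in\Omega$ we call the points
\begin{equation}\label{q:column}
\mathcal F^i(\omega)=\Big(\frac1t-i,\ \frac1{i+v}\Big),\qquad 1\le i\le\lfloor 1/t\rfloor,
\end{equation}
the {\em column over} $\omega$. Its last point is $\mathcal G(\omega)$, and this is its only point in $\Omega$. Each $(r,z)\in X$ lies in exactly one column, given in the notation of \eqref{q:kappa} by $i=b_1$ and $\omega=(t_1,G(z))$. Thus $\mathcal F$ is a tower over its first return map $\mathcal G$, and it is conservative and ergodic.

\subsection{The sections of $K_\alpha$}
Write $K_\alpha(r)$ and $H_\alpha(r)$ for the vertical sections over $r>0$. From now on we define
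\[ F_\alpha(r)=\int_{K_\alpha(r)}\frac{dz}{(1+rz)^2}. \]
For $\alpha>\frac12$ we have $a<1$, and we put $N=\lfloor1/a\rfloor$. A digit $b_j\ge N+1$ always forces $t_j<a$.

\begin{lem}\label{l:series}
The function $F_\alpha$ is given by \eqref{q:F}, and the $n$-th term of the series is at most $\alpha^n$ in absolute value. Moreover,
\begin{equation}\label{q:bounds}
\frac{\min\{\alpha,1-\alpha\}}{1+r}\le F_\alpha(r)\le\frac1{1+r}.
\end{equation}
\end{lem}

\begin{proof}
For $\alpha\le\frac12$ the formula follows by integration, and \eqref{q:bounds} holds since $2+r<\frac1\alpha$ for $r<a-1$.

Let $\alpha>\frac12$. Within any cylinder of rank $n$, the points with $b_{n+1}\ge N+1$ have relative length
\[ \frac{q_n+q_{n-1}}{(N+1)q_n+q_{n-1}}\ge\frac1{N+1}\ge\frac a{1+a}=1-\alpha. \]
Therefore $\lambda(\{z:\kappa_a(r,z)>n\})\le\alpha^n$ for every $r$. In particular $\kappa_a(r,\cdot)$ is finite almost everywhere, and
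\[ \mathbf 1_{K_\alpha(r)}=\sum_{n\ge0}(-1)^n\,\mathbf 1_{\{\kappa_a(r,\cdot)>n\}} \quad\text{in } L^1(\lambda). \]
Up to rational points, the set $\{\kappa_a(r,\cdot)>n\}$ is the union of the cylinders $C(\mathbf b)$ with $\mathbf b\in W_n(r)$. The numbers $Q_j=q_j+rp_j$ satisfy $Q_{-1}=r$, $Q_0=1$ and $Q_j=b_jQ_{j-1}+Q_{j-2}$. So $t_j=Q_{j-1}/Q_j$, and
\[ \int_{C(\mathbf b)}\frac{dz}{(1+rz)^2}=\frac1{Q_n(Q_n+Q_{n-1})}=\frac{(t_1\cdots t_n)^2}{1+t_n}. \]
This gives the series and, as the integrand is at most $1$, the bound on its terms. Finally, $z<1-\alpha$ implies $b_1\ge N+1$, so that
\begin{equation}\label{q:bottom}
(0,1-\alpha)\subseteq K_\alpha(r)\subseteq(0,1).
\end{equation}
Integrating gives \eqref{q:bounds}.
\end{proof}

For $s\in(0,1)$ let
\[ E_s=\{t\in(0,1)\,:\,G^n(t)\ge s\text{ for all }n\ge0\} \quad\text{and}\quad \delta(s)=\dim_HE_s. \]
The set $E_s$ is a compact set of irrationals with bounded digits, so it has Lebesgue measure zero.

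\begin{lem}\label{l:sections}
Let $\alpha>\frac12$. There is a compact Lebesgue null set $Z\subseteq(0,\infty)$ with $\dim_HZ\le\delta(a)$ that has the following properties. If $r\notin Z$ and $n\ge1$, then $t_n>a$ for every word in $W_n(r)$. All sets $W_n(r)$, and hence $K_\alpha(r)$, are constant on each component of $(0,\infty)\setminus Z$.
\end{lem}

\begin{proof}
Let $O$ consist of those points $G^k(a)$, $k\ge0$, for which $G^i(a)\ge a$ for all $0\le i\le k$. Either $O$ is finite or $O\subseteq E_a$. Put
\[ Z=\Big\{\frac1t-b\,:\,t\in O\cup E_a,\ b\in\{1,\ldots,N\}\Big\}\cap(0,\infty). \]
This is a null set of dimension at most $\delta(a)$. It is compact, because $O\setminus E_a$ is finite and $\frac1t-b$ does not vanish on the compact set $E_a$.

Suppose that a word in $W_n(r)$ has $t_n=a$. Then $G^i(a)=t_{n-i}\ge a$ for $0\le i\le n-1$. So $t_1\in O$ and $r=\frac1{t_1}-b_1\in Z$. This proves the first property. For a fixed word, $t_n$ is continuous in $r$, so the second property follows by induction on $n$.
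\end{proof}

We will need the sections near both ends of $(0,\infty)$. For $\alpha>\frac12$ and $r>\frac1a-1$ we have $\kappa_a(r,\cdot)=1$. Together with Lemma~\ref{l:sections} this shows that for every $\alpha\in(0,1)$ there is a set $H^0_\alpha\subseteq(0,1)$ such that
\begin{equation}\label{q:ends}
H_\alpha(r)=H^0_\alpha \ \text{ for all small } r \quad\text{and}\quad H_\alpha(r)=\emptyset \ \text{ for all large } r.
\end{equation}
In particular $\nu(H_\alpha)<\infty$.

\section{Natural extensions}\label{s:ne}
Let $\mathcal R_\alpha$ be the first return map of $\mathcal F$ to $K_\alpha$. Like $\mathcal F$, it is invertible, $\nu$-preserving, conservative and ergodic. The set $K_\alpha$ is chosen so that the return time depends only on the first coordinate.

\begin{lem}\label{l:return}
For almost every $(r,z)\in K_\alpha$,
\[ \mathcal R_\alpha(r,z)=\begin{cases}
\mathcal F(r,z), & \text{if } r<\min\{a,1\}\text{ or } r>\max\{a,1\},\\
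\mathcal F(\mathcal G(r,z))=\mathcal F^{\lfloor1/r\rfloor+1}(r,z), & \text{if } a<r<1,\\
\mathcal F^{\lfloor r\rfloor+1}(r,z), & \text{if } 1<r<a.
\end{cases} \]
\end{lem}

\begin{proof}
First let $\alpha\le\frac12$, so $a\ge1$. If $r<1$, then the second coordinate of $\mathcal F(r,z)$ exceeds $\frac12$. If $r>a$, then its first coordinate exceeds $a-1$. In both cases $\mathcal F(r,z)\in K_\alpha$. If $1<r<a$, then $\mathcal F^i(r,z)=(r-i,\frac z{1+iz})\in H_\alpha$ for $1\le i\le\lfloor r\rfloor$, and the next iterate has second coordinate larger than $\frac12$.

\vskip .2cm
Now let $\alpha>\frac12$ and $\omega=(t,v)\in\Omega$. By \eqref{q:column}, every point of the column over $\omega$ has the same sequence $(t_j)_{j\ge1}$, namely $t,t_1(\omega),t_2(\omega),\ldots$. Hence on this column
\begin{equation}\label{q:recursion}
\kappa_a=\begin{cases} 1, & \text{if } t<a,\\ \kappa_a(\omega)+1, & \text{if } t>a.\end{cases}
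\end{equation}
Assume that $\kappa_a(r,z)$ is odd. If $r>1$, then $\mathcal F(r,z)$ is in the same column as $(r,z)$, so it is in $K_\alpha$. If $r<a$, then $\kappa_a(\mathcal F(r,z))=1$. If $a<r<1$, then $\kappa_a$ is even on the whole column over $(r,z)$, including its last point $\mathcal G(r,z)$. By \eqref{q:recursion} it is then odd on the next column, whose first point is $\mathcal F(\mathcal G(r,z))$.
\end{proof}

\begin{prop}\label{p:conj}
The map $\Psi_\alpha:K_\alpha\to\mathcal D_\alpha$ is a $\nu$-preserving bijection, and $\mathcal T_\alpha\circ\Psi_\alpha=\Psi_\alpha\circ\mathcal R_\alpha$ almost everywhere.
\end{prop}

\begin{proof}
Each branch of $\Psi_\alpha$ is injective and preserves $\nu$. Their images lie in the disjoint sets $(\alpha,1)\times(0,\infty)$ and $[1-\alpha,1)\times(-1,0)$. This gives the first statement.

Use formula \eqref{q:gauss} to define $\mathcal G$ on all of $(0,1)\times(-1,\infty)$, and let
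\[ \mathcal L:(0,1)\times(0,\infty)\to X,\qquad \mathcal L(\xi,\eta)=\Big(\frac1\xi-1,\frac1{1+\eta}\Big). \]
Then $\mathcal L=\mathcal F$ on $\Omega$. The point $\Psi_\alpha(\mathcal L(\xi,\eta))$ equals $(\xi,\eta)$ if $\xi>\alpha$ and $(1-\xi,\frac{-\eta}{1+\eta})$ if $\xi\le\alpha$. Comparing with \eqref{q:T} gives $\mathcal T_\alpha=\Psi_\alpha\circ\mathcal L\circ\mathcal G$. So it suffices to prove that
\begin{equation}\label{q:factor}
\mathcal L\circ\mathcal G\circ\Psi_\alpha=\mathcal R_\alpha \quad\text{on } K_\alpha.
\end{equation}
If $r<a$, then
\[ \mathcal G(\Psi_\alpha(r,z))=\Big(r-\lfloor r\rfloor,\ \frac{z}{1+\lfloor r\rfloor z}\Big)=\mathcal F^{\lfloor r\rfloor}(r,z)\in\Omega, \]
and $\mathcal L$ maps this point to $\mathcal F^{\lfloor r\rfloor+1}(r,z)$. If $r>a$, then
\[ \mathcal G(\Psi_\alpha(r,z))=\Big(\frac1r-\Big\lfloor\frac1r\Big\rfloor,\ \frac1{\lfloor1/r\rfloor+z}\Big). \]
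For $r<1$ this is $\mathcal G(r,z)$, which $\mathcal L$ maps to $\mathcal F(\mathcal G(r,z))$. For $r>1$ it is $(\frac1r,\frac1z)$, which $\mathcal L$ maps to $\mathcal F(r,z)$. In all cases \eqref{q:factor} follows from Lemma~\ref{l:return}.
\end{proof}

Let $\pi:\mathcal D_\alpha\to I_\alpha$ be the projection onto the first coordinate, let $\mu_\alpha=\nu\circ\pi^{-1}$, and let $\mathcal B_\alpha$ be the Borel $\sigma$-algebra of $I_\alpha$.

\begin{thm}\label{t:ne}
The measure $\mu_\alpha$ is $T_\alpha$-invariant and has density \eqref{q:density}. The system $(\mathcal D_\alpha,\nu,\mathcal T_\alpha)$ is a version of the natural extension of $(I_\alpha,\mu_\alpha,T_\alpha)$.
\end{thm}

\begin{proof}
The first marginal of $\nu|_{K_\alpha}$ is $F_\alpha(r)\,dr$. Pushing it forward by $r\mapsto\frac r{1+r}$ on $(a,\infty)$ and by $r\mapsto\frac1{1+r}$ on $(0,a)$ gives \eqref{q:density}. By \eqref{q:bounds} there is a constant $C_\alpha$ with
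\begin{equation}\label{q:fbounds}
C_\alpha^{-1}\le(1-x)f_\alpha(x)\le C_\alpha
\end{equation}
on the interior of $I_\alpha$. So $\mu_\alpha$ is $\sigma$-finite and equivalent to $\lambda$, and $\pi$ is onto up to a null set. By Proposition~\ref{p:conj}, $\mathcal T_\alpha$ is invertible on $\mathcal D_\alpha$ and preserves $\nu$. Since $\pi\circ\mathcal T_\alpha=T_\alpha\circ\pi$, the measure $\mu_\alpha$ is invariant.

It remains to show that $\bigvee_{n\ge0}\mathcal T_\alpha^n\pi^{-1}\mathcal B_\alpha$ is the full $\sigma$-algebra modulo null sets. For this we recover almost every point $P=\Psi_\alpha(r,z)$ measurably from the numbers $x_n=\pi(\mathcal T_\alpha^{-n}P)$, $n\ge0$. By \eqref{q:factor} the first coordinate of $\mathcal R_\alpha^{-n}(r,z)$ is $\frac1{G(x_{n+1})}-1$. By Lemma~\ref{l:return} these first coordinates determine the return times, and hence the first coordinate $r_n$ of $\mathcal F^{-n}(r,z)$ for every $n\ge0$. Now $r=r_0$, and by \eqref{q:column} the indices $n\ge1$ with $r_n<1$ are exactly $b_1,\ b_1+b_2,\ b_1+b_2+b_3,\ldots$. This determines $z$.
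\end{proof}

By \eqref{q:ends} we have $(1-x)f_\alpha(x)\to1$ as $x\uparrow1$. The densities in \cite{KLMM} have the same property. So for $\alpha<\frac12\sqrt2$ our measure coincides with the one used there, including its normalisation.

\section{The parameters beyond $\frac12\sqrt2$}\label{s:beyond}
In this section we prove Theorem~\ref{t:structure}. Note that $\alpha=\frac12\sqrt2$ corresponds to $a=\sqrt2-1=[2,2,2,\ldots]$.

\subsection{The density}
A closed formula for the density would force the sections of $K_\alpha$ to be finite unions of intervals. This fails as soon as the sets $W_n(r)$ contain arbitrarily long blocks of the digit $2$.

\begin{proof}[Proof of Theorem~\ref{t:structure}(i)]
For $\alpha<\frac12\sqrt2$ the statement is part of \cite[Theorem 1.2]{KLMM}. To include the endpoint, let $\sqrt2-1\le a\le\frac12$ and $r\notin Z$. Consider a word in $W_{j-1}(r)$ with $j\ge2$. Then $a<t_{j-1}<1$ by Lemma~\ref{l:sections}. The digit $b_j=1$ gives $t_j>\frac12\ge a$, while $b_j\ge2$ gives $t_j<\frac1{2+a}\le a$. So for $n\ge1$ the set $W_n(r)$ consists of the words $(b,1,\ldots,1)$ with $b\le\frac1a-r$. It follows that, up to a null set, $H_\alpha(r)$ is the union of the intervals $\big(\frac1{b+g},\frac1b\big)$ over these $b$. Hence
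\[ F_\alpha(r)=\frac1{1+r}-\sum_{1\le b\le\frac1a-r}\Big(\frac1{b+r}-\frac1{b+g+r}\Big), \]
which is piecewise rational.

\vskip .2cm
Now assume that $a<\sqrt2-1$. Let $U\subseteq(a,1)$ be the open interval with centre $\sqrt2-1$ and left endpoint $a$, and let $r\in U$. The contraction $t\mapsto\frac1{2+t}$ maps $U$ into itself. So the word $\mathbf 2_n$ consisting of $n$ digits $2$ lies in $W_n(r)$. Since a digit $1$ then gives $t_j>\frac12>a$, we find that
\[ \kappa_a(r,\cdot)=n+2 \ \text{ on } C(\mathbf 2_n,1,N+1) \quad\text{and}\quad \kappa_a(r,\cdot)=n+3 \ \text{ on } C(\mathbf 2_n,1,1,N+1). \]
Thus each of the infinitely many disjoint intervals $C(\mathbf 2_n,1)$ meets both $K_\alpha(r)$ and its complement in positive measure.

On the interval $\{\frac r{1+r}:r\in U\}\subseteq(1-\alpha,\alpha)$ only the first term of \eqref{q:density} is present. Suppose that $f_\alpha$ agrees almost everywhere with a holonomic function on a subinterval. Holonomic functions are preserved by M\"obius substitutions and by multiplication by rational functions. Hence $F_\alpha$ is holonomic on some interval $V\subseteq U\setminus Z$. On $V$ the set $A=\{1/z: z\in K_\alpha(r)\}\subseteq(1,\infty)$ does not depend on $r$. The function
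\[ \Phi(\zeta)=\int_A\Big(\frac1w-\frac1{w+\zeta}\Big)\,dw \]
is holomorphic on $\mathbb C\setminus(-\infty,-1]$ and satisfies $\Phi'=F_\alpha$ on $V$. So $\Phi'$ solves the differential equation on the whole slit plane. Consequently $\Phi$ continues analytically from the upper half-plane across each point of the slit, except possibly the finitely many zeros of the leading coefficient. On the other hand, for almost every $w_0>1$,
\[ \lim_{\varepsilon\downarrow0}\operatorname{Im}\Phi(-w_0+i\varepsilon)=\lim_{\varepsilon\downarrow0}\int_A\frac{\varepsilon\,dw}{(w-w_0)^2+\varepsilon^2}=\pi\,\mathbf 1_A(w_0). \]
So after removing finitely many points from $(1,\infty)$, the function $\mathbf 1_A$ agrees almost everywhere with a continuous function on each remaining interval. It is therefore almost everywhere constant on each of them. This contradicts the previous paragraph.
\end{proof}

\subsection{The boundary of the domain}
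Let $\mathcal N=\{s\in(0,1):s\in E_s\}$. Carminati and Tiozzo \cite{CT22} proved that $\delta$ is continuous and that $\delta(s)=\dim_H(\mathcal N\cap[s,1])$ for all $s$. The proof of \cite[Theorem 1.1]{KLMM} shows that $\mathcal E$ and $\{\frac1{1+s}:s\in\mathcal N\}$ differ by a countable set. Therefore
\begin{equation}\label{q:dimE}
\dim_H\big(\mathcal E\cap(0,\alpha]\big)=\delta(a) \quad\text{for }\alpha>\tfrac12.
\end{equation}
The boundary of $K_\alpha$ is governed by the points where $\kappa_a$ is infinite. Put
\[ \Gamma=\{z:\kappa_a(r,z)=\infty\text{ for some }r>0\},\qquad \Gamma_s=\{z:\kappa_s(r,z)=\infty\text{ for some }r\in[s,1]\}. \]

\begin{lem}\label{l:reverse}
For $a<1$ we have $\dim_H\Gamma\le\delta(a)$, and for $0<s\le\frac12$ we have $\dim_H\Gamma_s\ge\delta(s)$.
\end{lem}

\begin{proof}
We use a covering argument of Furstenberg \cite{Fur67}. Let $\Lambda$ be a compact set of irrationals with digits at most $M$, and let $\sigma>\dim_H\Lambda$. Since the digits are bounded, the dimension can be computed with covers by cylinders. So finitely many cylinders $C(\mathbf w_i)$ of positive rank cover $\Lambda$ and satisfy $\sum_iq(\mathbf w_i)^{-2\sigma}<1$. Given $L$, call a word {\em $L$-good} if it is a concatenation of words $\mathbf w_i$ followed by at most $L$ digits from $\{1,\ldots,M\}$. As $q$ is supermultiplicative,
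\begin{equation}\label{q:good}
\sum_{\mathbf w\ L\text{-good}}q(\mathbf w)^{-2\sigma}<\infty.
\end{equation}

First take $\Lambda=E_a$ and $M=N$. There is an $L\ge1$, larger than the lengths of all $\mathbf w_i$, such that the expansion of any $t$ with $t,G(t),\ldots,G^L(t)\ge a$ begins with some $\mathbf w_i$. Otherwise a sequence of counterexamples would converge digit by digit to a point of $E_a$ that is not covered. If $(b_1,\ldots,b_n)\in W_n(r)$, then the expansion of $t_n$ begins with $b_n,\ldots,b_2$, and $G^i(t_n)=t_{n-i}\ge a$ for $i<n$. By induction on $n$, the word $(b_n,\ldots,b_1)$ is $L$-good. For each $n$ the cylinders of the words in $\bigcup_rW_n(r)$ cover $\Gamma$. Since $q$ is invariant under reversal, \eqref{q:good} gives $\dim_H\Gamma\le\sigma$.

Next take $\Lambda=\Gamma_s$ and $M=\lfloor1/s\rfloor$. This set is compact, and $G(\Gamma_s)\subseteq\Gamma_s$, as one sees by replacing $r$ with $t_1$. So for large $L$ every initial word of a point of $\Gamma_s$ is $L$-good. If $t=[c_1,c_2,\ldots]\in E_s$, then $[c_n,\ldots,c_1,1,1,\ldots]\in\Gamma_s$, with $r=G^n(t)$; here we use $s\le\frac12$. So the reversal of every initial word of $t$ is $L$-good, and \eqref{q:good} gives $\delta(s)\le\sigma$.
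\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}(ii)]
For $\alpha\le\frac12$ the domain is a finite union of rectangles and $\mathcal E\cap(0,\alpha]$ is empty by \cite[Proposition 3.1]{KLMM}. So let $\alpha>\frac12$. By \eqref{q:ends} the set $\partial\mathcal D_\alpha$ contains the segment $\{1\}\times(-1,0)$. Outside finitely many lines it coincides with the image of $X\cap\partial K_\alpha$ under the piecewise diffeomorphism $\Psi_\alpha$. Hence
\[ \dim_H\partial\mathcal D_\alpha=\max\{1,\dim_H(X\cap\partial K_\alpha)\}. \]

If $r\notin Z$ and $z\notin\mathbb Q\cup\Gamma$, then $\kappa_a$ is almost everywhere constant near $(r,z)$ by Lemma~\ref{l:sections}. Thus
\[ X\cap\partial K_\alpha\subseteq\big(Z\times(0,1)\big)\cup\big((0,\infty)\times(\mathbb Q\cup\Gamma)\big), \]
and this set has dimension at most $1+\delta(a)$ by Lemmas~\ref{l:sections} and~\ref{l:reverse}.

If $a\ge\frac12$, then $E_a\subseteq\{g\}$ and $\delta(a)=0$, so for the lower bound we may take $a<s\le\frac12$. The maps $t\mapsto\frac1{b+t}$ do not increase distances on $(0,\infty)$. So $\kappa_s(r_0,z)=\infty$ implies $\kappa_a(r,z)=\infty$ whenever $r>0$ and $|r-r_0|<s-a$. Cover $[s,1]$ by finitely many open intervals of length less than $s-a$. By Lemma~\ref{l:reverse}, for one of them, say $V$, there is a set $\Gamma'\subseteq\Gamma_s$ with $\dim_H\Gamma'\ge\delta(s)$ and $\kappa_a=\infty$ on $V\times\Gamma'$. If $[b_1,b_2,\ldots]\in\Gamma'$, then $\kappa_a=n+1$ on $V\times C(b_1,\ldots,b_n,N+1)$ for every $n$. Both parities occur, so $V\times\Gamma'\subseteq\partial K_\alpha$ and $\dim_H(X\cap\partial K_\alpha)\ge1+\delta(s)$. Let $s\downarrow a$, and use the continuity of $\delta$ and \eqref{q:dimE}.
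\end{proof}

\begin{nrem}{\rm
By \cite{CT22}, $\delta(a)>0$ if and only if $a<c_F=0.38674\ldots$. So closed formulas for the density are lost after $\frac12\sqrt2=0.7071\ldots$, but the dimension of $\partial\mathcal D_\alpha$ exceeds $1$ only for $\alpha>\frac1{1+c_F}=0.7211\ldots$.
}\end{nrem}

\section{Entropy and wandering rate}\label{s:entropy}
Let $T$ be a conservative ergodic map preserving a $\sigma$-finite measure $\mu$, and let $0<\mu(A)<\infty$. The {\em Krengel entropy} $h_{\mathrm{Kr},\mu}(T)$ is $\mu(A)$ times the entropy of the first return map to $A$ with respect to the normalised restriction of $\mu$. By \cite{Kre67} every such $A$ gives the same value. We work with the set
\[ Y=I_\alpha\cap\Big(0,\frac1{1+\alpha}\Big]. \]

\begin{thm}\label{t:entropy}
For every $\alpha\in(0,1)$ we have $h_{\mathrm{Kr},\mu_\alpha}(T_\alpha)=\frac{\pi^2}{6}$.
\end{thm}

\begin{proof}
The first coordinates of a $\mathcal T_\alpha$-orbit at its past visits to $\pi^{-1}Y$ determine all its past first coordinates, by forward iteration of $T_\alpha$. So by Theorem~\ref{t:ne} the first return map of $\mathcal T_\alpha$ to $\pi^{-1}Y$ is the natural extension of the first return map of $T_\alpha$ to $Y$. These two finite measure systems have the same total mass and the same entropy. By Proposition~\ref{p:conj} the former is isomorphic, through a $\nu$-preserving map, to the first return map of $\mathcal F$ to $K_\alpha\cap\Psi_\alpha^{-1}(\pi^{-1}Y)$. Hence $h_{\mathrm{Kr},\mu_\alpha}(T_\alpha)=h_{\mathrm{Kr},\nu}(\mathcal F)$. Computing the right-hand side on $\Omega$ gives $\log2\cdot\frac{\pi^2}{6\log2}$.
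\end{proof}

The {\em wandering rate} $w_n(T_\alpha)$ is the asymptotic equivalence class of $w_n(Y)=\mu_\alpha\big(\bigcup_{k=0}^{n-1}T_\alpha^{-k}Y\big)$. The {\em return sequence} $a_n(T_\alpha)$ is the normalising sequence in the pointwise ergodic theorem for the transfer operator. By \cite[Proposition 5.3]{KLMM}, which rests on \cite[Theorems 3 and 4]{Zwe00}, for each $\alpha\in(0,1)$ there is a $c_\alpha>0$ with
\begin{equation}\label{q:calpha}
w_n(T_\alpha)\sim c_\alpha\log n \quad\text{and}\quad a_n(T_\alpha)\sim\frac n{c_\alpha\log n}.
\end{equation}
Near the indifferent fixed point we use the coordinate $x=\gamma(u)=\frac u{1+u}$. Then $\gamma(a)=1-\alpha$, $\gamma(a+1)=\frac1{1+\alpha}$, and
\begin{equation}\label{q:translation}
T_\alpha(\gamma(u))=\gamma(u-1) \quad\text{for } u\ge a+1.
\end{equation}

\begin{prop}\label{p:wander}
Let $m(\alpha)=\nu(H_\alpha)$. For every $\alpha\in(0,1)$, as $R\to\infty$,
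\begin{equation}\label{q:mass}
\mu_\alpha\big(I_\alpha\cap(0,\gamma(R)]\big)=\log R-m(\alpha)+O(1/R).
\end{equation}
Consequently $w_n(Y)=\log n-m(\alpha)+O(1/n)$. If $\alpha\le\frac12$, then $m(\alpha)=-\log(2\alpha)$.
\end{prop}

\begin{proof}
For $R>\max\{a,\frac1a\}$ the first coordinate of $\Psi_\alpha(r,z)$ is at most $\gamma(R)$ exactly when $\frac1R\le r\le R$. The part of $X$ above this interval has measure $\int_{1/R}^R\frac{dr}{1+r}=\log R$. For large $R$ it contains, by \eqref{q:ends}, all of $H_\alpha$ except for a set of measure at most $\frac1R$. This proves \eqref{q:mass}. By \eqref{q:translation} we have $\bigcup_{k=0}^{n-1}T_\alpha^{-k}Y=I_\alpha\cap(0,\gamma(a+n)]$, which gives $w_n(Y)$. For $\alpha\le\frac12$ we get $m(\alpha)=\int_0^{a-1}\frac{dr}{2+r}=-\log(2\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:ne} and Lemma~\ref{l:series} provide the natural extension and the density, and Theorem~\ref{t:entropy} provides the entropy. Proposition~\ref{p:wander} shows that $c_\alpha=1$ in \eqref{q:calpha}.
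\end{proof}

The constant term $m(\alpha)$ behaves like the entropy of Nakada's maps, whose monotonicity was related to matching by Nakada and Natsui \cite{NN08}.

\begin{prop}\label{p:monotone}
Let $V\subseteq(\frac12,1)$ be an open interval and $(c_1,\ldots,c_k)$ a word. Suppose that for all $\alpha\in V$ we have $a\in C(c_1,\ldots,c_k)$, $G^j(a)>a$ for $1\le j<k$, and $G^k(a)<a$. Then $m$ is strictly increasing, constant or strictly decreasing on $V$, according to whether $c_1-c_2+\cdots+(-1)^{k-1}c_k$ is positive, zero or negative.
\end{prop}

\begin{proof}
Let $\alpha'<\alpha$ lie in a small neighbourhood of a point of $V$ and put $a'=\frac1{\alpha'}-1>a$. By continuity, all $t\in[a,a']$ satisfy $G^j(t)>a'$ for $1\le j<k$ and $G^k(t)<a$. Let $B=\{(t,v)\in\Omega\cap K_\alpha:t>a\}$. By \eqref{q:recursion}, $H_\alpha$ is the union of the columns over $B$, up to a null set. Therefore $m(\alpha)=\int_B\lfloor1/t\rfloor\,d\nu$, and
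\[ \mathcal G(t,v)\in B \quad\Leftrightarrow\quad (t,v)\notin B \ \text{ and } \ G(t)>a. \]
The same holds for $a'$ and the corresponding set $B'$.

Follow a typical two-sided $\mathcal G$-orbit. It has $t<a$ infinitely often in the past, and at such times it is in neither set. After such a time, membership of $B$ and of $B'$ agree until the orbit enters $\Delta=B\cap\{t<a'\}$. From then on it alternates between $B\setminus B'$ and $B'\setminus B$ for $k$ steps, after which $t<a$ again. So $\mathbf 1_B-\mathbf 1_{B'}=\sum_{j=0}^{k-1}(-1)^j\mathbf 1_{\mathcal G^j\Delta}$ almost everywhere. On $\mathcal G^j\Delta$ we have $\lfloor1/t\rfloor=c_{j+1}$, and hence
\[ m(\alpha)-m(\alpha')=\big(c_1-c_2+\cdots+(-1)^{k-1}c_k\big)\int_a^{a'}F_\alpha(r)\,dr. \]
The integral is positive by \eqref{q:bounds}.
\end{proof}

\begin{nrem}{\rm
All three cases occur arbitrarily close to $\alpha=1$. For $n\ge4$, let $a$ range over $C(n,n+1)$, $C(n,n-1,1,2,n+1)$ or $C(n,n-1,1,3,n+1)$. Then $k$ is $1$, $4$ or $4$, and the alternating sum is $n$, $0$ or $-1$, respectively.
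}\end{nrem}

\section{Isomorphisms}\label{s:iso}
The invariants in Theorem~\ref{t:main} are the same for all parameters. To tell the maps apart we use the Jacobian of $T_\alpha$ with respect to $\mu_\alpha$,
\[ J_\alpha(x)=\frac{f_\alpha(T_\alpha x)}{x^2f_\alpha(x)}. \]
It is characterised almost everywhere by $\mu_\alpha(T_\alpha A)=\int_AJ_\alpha\,d\mu_\alpha$ for all Borel sets $A$ on which $T_\alpha$ is injective. The next lemma allows us to locate the indifferent fixed point from the values of $J_\alpha$.

\begin{lem}\label{l:locate}
There is a constant $C$, depending on $\alpha$, such that $1-T_\alpha x\le C(J_\alpha(x)-1)$ for almost every $x$ with $J_\alpha(x)>1$.
\end{lem}

\begin{proof}
By invariance of $\mu_\alpha$, the values of $1/J_\alpha$ at the pre-images of almost every point add up to $1$. If $J_\alpha(x)>1$, then $T_\alpha x$ therefore has another pre-image $x'$, and
\[ J_\alpha(x)-1\ge1-\frac1{J_\alpha(x)}\ge\frac1{J_\alpha(x')}=\frac{(x')^2f_\alpha(x')}{f_\alpha(T_\alpha x)}. \]
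Now use \eqref{q:fbounds} and $x'\ge\min\{\alpha,1-\alpha\}$.
\end{proof}

Let $\rho_\alpha(u)=f_\alpha(\gamma(u))\gamma'(u)$ be the density in the coordinate $u$. By \eqref{q:density} and \eqref{q:ends}, for all large $u$,
\begin{equation}\label{q:rho}
\rho_\alpha(u)=F_\alpha(u)+\frac1{u^2}F_\alpha\Big(\frac1u\Big)=\frac1u-\int_{H^0_\alpha}\frac{dz}{(u+z)^2}.
\end{equation}

\begin{prop}\label{p:translation}
Let $\phi$ be a non-singular isomorphism from $T_\alpha$ to $T_{\alpha'}$. Then $\mu_\alpha\circ\phi^{-1}=\mu_{\alpha'}$, and there is a $\tau\in\mathbb R$ such that for almost all sufficiently large $u$,
\begin{equation}\label{q:tau}
\phi(\gamma(u))=\gamma(u+\tau) \quad\text{and}\quad \rho_\alpha(u)=\rho_{\alpha'}(u+\tau).
\end{equation}
\end{prop}

\begin{proof}
The measure $\mu_\alpha\circ\phi^{-1}$ is $\sigma$-finite, absolutely continuous and $T_{\alpha'}$-invariant. So it equals $c\,\mu_{\alpha'}$ for some $c\in(0,\infty)$, and therefore $J_{\alpha'}\circ\phi=J_\alpha$ almost everywhere. By \eqref{q:translation} and \eqref{q:rho}, for large $u$ the function
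\[ j_\alpha(u):=J_\alpha(\gamma(u))=\frac{\rho_\alpha(u-1)}{\rho_\alpha(u)}=1+\frac1u+O\Big(\frac1{u^2}\Big) \]
is a convergent power series in $1/u$. The same holds for $j_{\alpha'}$. Both functions are injective near $\infty$, and $\psi=j_{\alpha'}^{-1}\circ j_\alpha$ is analytic for large $u$, with $\psi(u)=u+\tau+O(1/u)$ for some real $\tau$.

For almost every large $u$ the point $x=\phi(\gamma(u+1))$ satisfies $J_{\alpha'}(x)=j_\alpha(u+1)\in(1,1+\frac2u)$ and $T_{\alpha'}x=\phi(\gamma(u))$. Lemma~\ref{l:locate} gives $1-\phi(\gamma(u))\le2C/u$. So $\phi(\gamma(u))=\gamma(u')$, with $u'$ in the range where $j_{\alpha'}$ is injective. From $j_{\alpha'}(u')=j_\alpha(u)$ we get $u'=\psi(u)$.

The conjugacy relation and \eqref{q:translation} now give $\psi(u+1)=\psi(u)+1$ for almost all large $u$, and hence for all large $u$. So $\psi(u)-u$ is periodic and tends to $\tau$, which means that it equals $\tau$. It follows that $\rho_\alpha(u)=c\,\rho_{\alpha'}(u+\tau)$, and \eqref{q:rho} forces $c=1$.
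\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Let $\tau$ be as in Proposition~\ref{p:translation} and put $a'=\frac1{\alpha'}-1$. We first show that $\alpha=\alpha'$ and $\tau=0$. After possibly replacing $\phi$ by its inverse, there are three cases.

\vskip .2cm
Assume that $\alpha,\alpha'\le\frac12$. For large $R$ the map $\phi$ sends $(\gamma(R),1)$ onto $(\gamma(R+\tau),1)$, up to null sets. So the complements of these intervals have equal measure, and \eqref{q:mass} gives $m(\alpha)=m(\alpha')$. By Proposition~\ref{p:wander} we get $\alpha=\alpha'$. Since $\rho_\alpha$ is positive and tends to $0$, the second identity in \eqref{q:tau} then implies $\tau=0$.

\vskip .2cm
Assume that $\alpha\le\frac12<\alpha'$. The set $H^0_\alpha$ is $(0,\frac12)$ or empty, so for large $u$ the density $\rho_\alpha(u)$ is $\frac1{u+1/2}$ or $\frac1u$. By \eqref{q:tau} there is an $\ell\in\mathbb R$ with $\rho_{\alpha'}(u)=\frac1{u+\ell}$ for large $u$. Comparing the coefficients of $u^{-2}$ and $u^{-3}$ in \eqref{q:rho} gives
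\[ \lambda(H^0_{\alpha'})=\ell \quad\text{and}\quad 2\int_{H^0_{\alpha'}}z\,dz=\ell^2. \]
For small $r$ we have $\frac1{1+r}>a'$, so $\kappa_{a'}(r,\cdot)=2$ on $C(1,\lfloor1/a'\rfloor+1)$. Hence $\ell>0$. By \eqref{q:bottom} we have $H^0_{\alpha'}\subseteq[1-\alpha',1)$, so that $2\int_{H^0_{\alpha'}}z\,dz\ge\ell^2+2\ell(1-\alpha')>\ell^2$. This case is therefore impossible.

\vskip .2cm
Finally assume that $\alpha,\alpha'>\frac12$. The interiors of $I_\alpha$ and $I_{\alpha'}$ are then $\gamma((a,\infty))$ and $\gamma((a',\infty))$. By repeated use of \eqref{q:translation} and the conjugacy relation, the identity $\phi(\gamma(u))=\gamma(u+\tau)$ extends to almost all $u>\max\{a,a'-\tau\}$. As $\phi$ is a bijection modulo null sets, this forces $a'=a+\tau$, and the identity holds almost everywhere on $I_\alpha$. For $1<u<1+a$ we have $T_\alpha(\gamma(u))=\frac1u=\gamma\big(\frac1{u-1}\big)$, and likewise for $T_{\alpha'}$ when $1<u<1+a'$. For $u$ slightly smaller than $1+a$ the conjugacy relation thus reads
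\[ \frac1{u-1}+\tau=\frac1{u+\tau-1}. \]
This must be an identity of rational functions, and letting $u\to\infty$ gives $\tau=0$. Hence $a=a'$.

\vskip .2cm
So $\alpha=\alpha'$, and $\phi$ is the identity almost everywhere near $1$. The set $\{x:\phi(x)=x\}$ has positive measure and is forward invariant under $T_\alpha$ modulo null sets. Since $T_\alpha$ is conservative and ergodic, this set has full measure.
\end{proof}

\end{document}
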